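\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{The GIM mechanism with a finite symmetry:\\ the smallest group and its predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
New physics at the TeV scale needs an extension of the GIM mechanism. The standard extensions rest on continuous flavor groups, from $U(3)^5$ down to $SU(2)\times U(1)$. We show that a finite group is enough, and we find the smallest possible order. A quark flavor group that enforces the GIM cancellation, and makes each right-handed transition vanish with the corresponding quark mass, has at least 5832 elements. The bound is attained by $T'\times Z_3^5$, where $T'$ is the binary tetrahedral group. With suitably oriented Yukawa couplings as the only spurions, this group reproduces the flavor-changing amplitudes of Minimal Flavor Violation, up to remainders that we bound to all orders. It leaves two signatures: a charm mixing amplitude linear in the GIM factor, and a term of size $(m_c^2-m_u^2)\sin^2\theta\cos^2\theta$ that no orientation of the group can remove from both $K$ and $D$ mixing.
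\end{abstract}

\section{Setting the problem}

In 1970, S.~L.~Glashow, J.~Iliopoulos and L.~Maiani \cite{GIM} traced the smallness of flavor-changing neutral currents (FCNC) to a cancellation that becomes exact for degenerate quarks. In his review of the subject, Maiani \cite{Maiani} stresses that new particles near the TeV scale must obey a similar cancellation. He illustrates it with Minimal Flavor Violation (MFV) \cite{CG,MFV}, in which new physics respects the flavor group $U(3)^5$ up to insertions of Yukawa couplings.

MFV is a sufficient condition, and much work has gone into finding how little symmetry is really needed. R.~Barbieri and collaborators \cite{U2} showed that each $U(3)$ may be reduced to $U(2)$. Recently, A.~Greljo, A.~Palavri\'c and B.~A.~Stefanek \cite{MFP} identified $SU(2)\times U(1)$ as the smallest viable \emph{connected} group. Finite groups have the advantage of producing no Goldstone bosons. Earlier attempts with them, recalled in Sect.~5, needed either a scale of 10--100 TeV \cite{Kaku} or further assumptions on the dynamics \cite{ZF}.

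Here we keep the MFV rule and let the group be arbitrary. We write the quark Yukawa couplings as
\be
{\cal L}_Y=\sum_{a=u,c,t}\bar Q_L Y_a\tilde H a_R+\sum_{a=d,s,b}\bar Q_L Y_a H a_R+{\rm h.c.},\qquad Y_a=y_a\ket a .
\ee
The vectors $\ket u,\ket c,\ket t$ and $\ket d,\ket s,\ket b$ are two orthonormal bases in the flavor space of $Q_L$. Their overlaps form the CKM matrix $V$, and $\theta$ denotes the Cabibbo angle.

A \emph{flavor group} $G$ is a closed subgroup of $U(3)_Q\times U(3)_U\times U(3)_D$ that leaves the top coupling invariant. We do not count transformations that are broken at order one. New physics is described by the baryon-number conserving operators of dimension six \cite{Warsaw}, with coefficients $C/\Lambda^2$. The $C$'s are power series in the remaining Yukawa couplings and their conjugates. They are arbitrary, except that the lagrangian must be invariant when $G$ acts on both fields and couplings.

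We call $C_K$ and $C_D$ the coefficients of $(\bar d_L\gamma_\mu s_L)^2$ and $(\bar u_L\gamma_\mu c_L)^2$. MFV has two exact properties, which we take as the definition of an extended GIM mechanism:
\begin{itemize}
\item[(I)] \emph{GIM cancellation.} $C_K$ and $C_D$ vanish when the Yukawa couplings other than $y_t$, and the mixing with the third generation, are switched off at fixed $\theta$.
\item[(II)] \emph{Chiral protection.} If an operator changes the number of right-handed quarks of a flavor $a\neq t$, its coefficient vanishes at $y_a=0$.
\end{itemize}
Our main result is the following.

\medskip
\noindent\emph{The smallest order of a flavor group with properties (I) and (II) is $24\times3^5=5832$. It is attained by a group $G_0\simeq T'\times Z_3^5$, for which the coefficients obey eqs.~(\ref{chiral}), (\ref{general}), (\ref{CK}) and (\ref{CD}) to all orders in the Yukawa couplings.}
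\medskip

The lower bound is derived in Sect.~2, and the properties of $G_0$ in Sects.~3 and 4.

\section{The Cabibbo obstruction and the order of the group}

Let $P=\ket t\bra t$ and $\Pi=1-P$. Since $G$ preserves the top coupling, it acts on the light doublet spanned by $\ket u$ and $\ket c$. The currents
\be
J^i_\mu=\bar Q_L\gamma_\mu\sigma^iQ_L ,
\ee
with the Pauli matrices acting on this doublet, are then rotated by a closed subgroup $\Gamma\subset SO(3)$. Such a subgroup either maps some axis $\pm k$ to itself, or is the tetrahedral, octahedral, icosahedral or full rotation group.

Neglect the mixing with the third generation. The unit vectors $n=\bra c\sigma\ket c$ and $n'=\bra s\sigma\ket s$ form an angle $2\theta$. The flavor-changing matrix elements
\be
w=\bra u\sigma\ket c,\qquad w'=\bra d\sigma\ket s
\label{ww}
\ee
each have the form $e_1+ie_2$, with $e_1,e_2$ orthonormal and perpendicular to $n$ and to $n'$, respectively.

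If $\Gamma$ preserves an axis, the operator $(k\cdot J)^2$ is invariant. It gives $|C_D|=\sin^2\alpha$ and $|C_K|=\sin^2\alpha'$, where $\alpha$ and $\alpha'$ are the angles from $k$ to $n$ and $n'$. The sine of the angle between two lines is the operator-norm distance between their projectors, so the triangle inequality gives
\be
|C_K|^{1/2}+|C_D|^{1/2}\geq\sin2\theta .
\label{axial}
\ee
Property (I) fails. With the limits of ref.~\cite{Isidori}, this operator alone requires $\Lambda\gtrsim200$ TeV. Hence $\Gamma$ is one of the four remaining groups, all of which contain the tetrahedral one. This first step is a quantitative form of known arguments \cite{BD,Kaku,BGNP}.

\paragraph{Counting the elements.}
We may assume that $G$ is finite. Fix $a\neq t$, and let $Y^0$ be the physical Yukawa couplings with $y_a$ set to zero.

The squared masses remain non-degenerate in each sector, and $V$ has no vanishing entry. A flavor transformation that fixes $Y^0$ is therefore a multiple of the identity on $Q_L$. It must be a baryon number rotation times a phase $\zeta$ acting on $a_R$ alone.

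Now let ${\cal O}$ be an operator invariant under the stabilizer of $Y^0$ in $G$. The orbit of $Y^0$ is a finite set, so there is a polynomial $p$ equal to one at $Y^0$ and to zero on the rest of the orbit. The sum
\be
\sum_{g\in G}p(g^{-1}Y)\;g\cdot{\cal O}
\ee
is an allowed interaction, and at $Y^0$ it is a non-zero multiple of ${\cal O}$.

Apply this to ${\cal O}=(\bar a_R\gamma_\mu a'_R)^2$, with $a'$ another flavor of the same charge. Property (II) requires that ${\cal O}$ is not invariant, so the stabilizer contains an element with $\zeta^2\neq1$. The phases $\zeta$ thus form a group of order at least three, for each of the five flavors.

Divide every element of $G$ by its phase on $\ket t$. This is a homomorphism onto a group $\bar G$. We have just found at least $3^5$ elements of $\bar G$ that act trivially on $Q_L$.

On the light doublet, $\bar G$ acts as a subgroup of $U(2)$ that projects onto $\Gamma$. The group $\Gamma$ has at least 12 elements, among them two rotations by $\pi$ about perpendicular axes. The lifts of these two anticommute, so their commutator is $-1$, and the action on the doublet has at least 24 elements. Altogether,
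\be
|G|\geq|\bar G|\geq24\times3^5=5832 .
\label{order}
\ee

\section{The tetrahedral mechanism}

Let $\omega=e^{2\pi i/3}$, and place the binary tetrahedral group $T'\subset SU(2)$ with a threefold axis along $n$. In the basis $(u,c)$ it then contains $g_0={\rm diag}(\omega^2,\omega)$. Let $\kappa$ be the one-dimensional character of $T'$ with $\kappa(g_0)=\omega^2$. We define
\be
G_0=T'\times Z_3^5 .
\ee
An element $g\in T'$ acts on the light doublet of $Q_L$ as $\kappa(g)g$, and trivially on the other fields. In particular, $g_0$ acts as
\be
R={\rm diag}(\omega,1).
\label{R}
\ee
Each $Z_3$ multiplies one of the mass eigenstates $u_R,c_R,d_R,s_R,b_R$ by $\omega$. This orientation relative to the Yukawa couplings is part of the definition, and we return to it in Sect.~7.

The spurions are the doublets $\phi_a=\Pi Y_a$ and the singlets $\xi_a=\bra tY_a$, for $a\neq t$. Both carry the $Z_3$ charge of flavor $a$, and $\xi_u=\xi_c=0$.

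To state the bounds we count powers of $\lambda\simeq0.225$. We use the Wolfenstein hierarchy for $V$, and
\be
y_b=O(\lambda^3),\quad y_c=O(\lambda^4),\quad y_s=O(\lambda^5),\quad y_d=O(\lambda^7),\quad y_u=O(\lambda^8),
\label{sizes}
\ee
as appropriate at the TeV scale with one Higgs doublet. Thus $\phi_b=O(\lambda^5)$ and $\xi_s=O(\lambda^7)$. Taylor coefficients of degree $l$ are assumed to be bounded by $K^{l+1}$, with $K$ fixed. The series then converge absolutely for small $\lambda$, and every estimate below includes the sum over all orders.

\paragraph{Invariant tensors.}
By character orthogonality, the trivial representation of $T'$, and each of its two non-trivial one-dimensional representations, occur in integer spin $j$ with multiplicities
\be
\tfrac1{12}\left[2j+1+3(-1)^j+8\epsilon_j\right]\qquad{\rm and}\qquad
\tfrac1{12}\left[2j+1+3(-1)^j-4\epsilon_j\right].
\label{mult}
\ee
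Here $\epsilon_j=1,0,-1$ for $j\equiv0,1,2$ mod 3. The first number is $1,0,0,1$ for $j=0,1,2,3$, and the second vanishes for $j=0,1$.

Consider a tensor with $p$ upper and $q$ lower doublet indices. The character $\kappa$ drops out when $p=q$, and we obtain four rules.
\begin{itemize}
\item[(a)] For odd $p+q$ there is no invariant, because $-1$ belongs to the group.
\item[(b)] For $(p,q)=(2,0)$ or $(0,2)$ there is no invariant. This is the purpose of $\kappa$.
\item[(c)] For $p=q\leq2$ the invariants are those of $U(2)$, built from Kronecker deltas.
\item[(d)] For $p=q=3$ there is exactly one more invariant, of spin three. It is $T_{ijk}\,\sigma^i\otimes\sigma^j\otimes\sigma^k$, with $T_{ijk}=|\epsilon_{ijk}|$ in the frame of the twofold axes.
\end{itemize}

\paragraph{The general operator.}
Take any of the dimension-six operators, written in the mass basis. Let $r_a$ be the number of fields $a_R$ minus the number of fields $\bar a_R$, for $a\neq t$. We claim that
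\be
C=O(\chi),\qquad \chi=\prod_{a:\;r_a\neq0}y_a .
\label{chiral}
\ee
If all $|r_a|\leq1$, which excludes only some operators with four right-handed quarks, we claim moreover that
\be
C=\chi\,[M+O(\rho)],\qquad
\rho=\begin{cases}\lambda^8&\text{if all }r_a=0,\\ \lambda^4&\text{if }r_c\neq0,\\ \lambda^5&\text{otherwise.}\end{cases}
\label{general}
\ee
To form $M$, remove any pair $\bar a_R,a_R$ of equal flavor. Then pair the remaining barred and unbarred quark fields in all possible ways. A pair of flavors $i,j$ contributes a factor $\langle i|j\rangle$ or $\bra iP\ket j$, whatever its chiralities. $M$ is a linear combination of the resulting products, with bounded coefficients.

The term $\chi M$ has the MFV form, with $y_t$ kept to all orders and the other couplings to lowest order \cite{MFV,GMFV}. The only difference is that its coefficients may depend on the right-handed flavors.

\paragraph{Derivation.}
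Suppose a monomial contains $k_a$ entries of $Y_a$ and $\bar k_a$ entries of $Y_a^*$. The $Z_3$ factors require
\be
k_a-\bar k_a\equiv r_a\pmod 3 .
\label{z3}
\ee
An operator has at most two barred and two unbarred quark fields, so $|r_a|\leq2$. If $r_a\neq0$, every monomial therefore contains an entry of $Y_a$ or $Y_a^*$. This proves (\ref{chiral}) and property (II).

Now let all $|r_a|\leq1$. Call a monomial \emph{leading} if, apart from any powers of $\xi_b$ and $\xi_b^*$, it contains only:
\begin{itemize}
\item exactly one spurion for each flavor $a\in\{u,c,d,s\}$ with $r_a\neq0$;
\item at most one $\phi_b$ if $r_b=1$, or at most one $\phi_b^*$ if $r_b=-1$.
\end{itemize}
By (\ref{z3}), every other monomial carries, relative to $\chi$, one of the following factors:
\begin{itemize}
\item a second spurion of a flavor $a\neq b$ with $r_a\neq0$, of size $O(y_a)$;
\item two spurions of a flavor $a\neq b$ with $r_a=0$, of size $O(\lambda^8)$;
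\item for $r_b=0$, a $b$ doublet and one more $b$ spurion, of size $O(\lambda^8)$;
\item for $r_b\neq0$, a $b$ doublet in addition to another $b$ spurion, of relative size $O(\lambda^5)$.
\end{itemize}
These monomials add up to $O(\chi\rho)$.

In the leading monomials with $r_b\neq0$ and no $b$ doublet, the series in $\xi_b,\xi_b^*$ has no constant term. Its value is a bounded multiple of $\xi_b$, or equally of $\xi_b^*$. The leading sum is therefore $\chi$ times a bounded multilinear form in the flavor vectors of the remaining fields. This form is invariant under $T'$, because the $\xi$'s are singlets.

Split each vector into its $\Pi$ and $P$ parts. There are at most two upper and two lower doublet indices. By rules (a)--(c), they are contracted in pairs with Kronecker deltas. The $P$ parts then pair up as well, since barred and unbarred fields are equal in number. Using $\Pi=1-P$ we obtain $M$, which proves (\ref{general}).

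For two different down-type flavors, $\langle i|j\rangle=0$ and $\bra iP\ket j=V_{ti}^*V_{tj}$. For the pair $u,c$ both factors vanish. In the limit of property (I) the remainder is absent and $M=0$, so (I) holds. Thus $G_0$ attains the bound (\ref{order}).

Since $|V_{ti}V_{tj}|\gtrsim\lambda^5$, eq.~(\ref{general}) also shows that the dipole, $Z$-penguin and semileptonic operators for $s\to d$, $b\to d$ and $b\to s$ are at most of their MFV order.

\paragraph{Leptons, in brief.}
Neglecting neutrino masses, leptons are included by a separate factor $Z_3^2\times Z_2^3$. The first part is electron and muon number modulo three, and is unbroken. Our operators conserve total lepton number and change each lepton flavor by at most two units, so lepton flavor is exactly conserved. The second part flips the signs of $e_R,\mu_R,\tau_R$, and attaches the corresponding Yukawa coupling to each chirality flip. The quark estimates are unaffected.

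\section{Kaon and charm mixing}

For $C_K$ and $C_D$, the remainder $\lambda^8$ in (\ref{general}) is too crude. We shall show that
\begin{align}
C_K&=c_1\,(V_{td}^*V_{ts})^2+c_2\,y_c^2\,(V_{cd}^*V_{cs})^2+O(\lambda^{11}),\label{CK}\\
C_D&=e^{i\delta}\left(c_3\,y_b^2\,V_{ub}^*V_{cb}+c_4\,y_s^2\,V_{us}^*V_{cs}\right)+O(\lambda^{13}).\label{CD}
\end{align}
The $c_i$ are real and bounded, and $\delta$ is fixed by the azimuth of the tetrahedron about $n$. CP invariance is not assumed.

Both coefficients come from operators with four $Q_L$ fields, whose two weak-isospin contractions behave alike. Call a field \emph{heavy} when its $P$ part is taken. A heavy $d$ costs $\lambda^3$, a heavy $s$ costs $\lambda^2$, and $u,c$ are never heavy. We sort the monomials by their number $m$ of doublet spurions. By rule (a), odd $m$ requires an odd number of heavy fields and does not contribute to $C_D$.

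\paragraph{No doublet.}
The argument of Sect.~3 gives products of $\Pi$ and $P$. These structures are hermitian, so their coefficients can be taken real. They give the $c_1$ term, and nothing in $C_D$.

\paragraph{One doublet.}
By (\ref{z3}), the doublet comes with a singlet of the same flavor. The product is $O(\lambda^8)$ for $b$, and $O(\lambda^{12})$ otherwise. If a $d$ field is heavy, the result is $O(\lambda^{11})$.

In the only other case, exactly one $s$ field is heavy, and the naive size is $\lambda^{10}$. At that order we may replace $\Pi\ket d$ by $\ket u$, $\Pi\ket s$ by $\ket c$, and $\phi_b$ by $y_bV_{cb}\ket c$. The tensor component so selected has two $\bar u$ indices and no $u$ index. It is forbidden by the element $R$ of eq.~(\ref{R}). This case too is $O(\lambda^{11})$.

\paragraph{Three or more doublets.}
Each doublet is $O(\lambda^4)$. These terms are $O(\lambda^{12})$ in $C_K$, and $O(\lambda^{16})$ in $C_D$, where $m$ is even.

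\paragraph{Two doublets.}
Unless the pair is $\phi_a\phi_a^\dagger$, eq.~(\ref{z3}) requires a singlet for each flavor present. Both doublets are then of down type, and the monomial is $O(\lambda^{13})$.

The pair $\phi_a\phi_a^\dagger$ is $O(\lambda^8)$. Heavy fields now come at least two at a time, and reduce it to $O(\lambda^{12})$. With four light fields, rule (d) applies. Every $U(2)$ invariant contracts two of the quark fields with each other. It therefore contains $\bra d\Pi\ket s=O(\lambda^5)$ or $\bra u\Pi\ket c=0$. What remains is
\be
T_{ijk}\,J^i_\mu J^{j\mu}N_a^k,\qquad N_a=\phi_a^\dagger\sigma\phi_a ,
\label{OT}
\ee
which is hermitian and so has a real coefficient.

The part of $N_a$ transverse to $n$ is $y_a^2V_{ua}^*V_{ca}\,w+{\rm c.c.}$ for down-type $a$, and zero for $a=u,c$. It is $O(\lambda^{11})$ for $a=b,s$, and $O(\lambda^{15})$ for $a=d$. In $C_D$, the threefold symmetry allows only the component $T_{ijk}w^iw^jw^k$. Calling its phase $\delta$, we obtain (\ref{CD}).

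For the part along $n$, take $n=\pm(1,1,1)/\sqrt3$, so that $T_{ijk}n^k=\pm(3n_in_j-\delta_{ij})/\sqrt3$. Unitarity of $V$ and the Fierz identity for Pauli matrices give
\be
n\cdot w'=2V_{cd}^*V_{cs}+V_{td}^*V_{ts},\qquad w'\cdot w'=(V_{td}^*V_{ts})^2 .
\ee
The contribution to $C_K$ is thus
\be
\pm\,(N_a\cdot n)\left[4\sqrt3\,(V_{cd}^*V_{cs})^2+O(\lambda^6)\right].
\label{attained}
\ee
For $a=c$ this is the $c_2$ term, and for the other flavors it is $O(\lambda^{12})$. This completes the proof of (\ref{CK}).

In the usual phase convention, the imaginary part of the $c_2$ term is $O(\lambda^{14})$. The leading effect on $\epsilon_K$ is therefore that of MFV. Charm mixing is different: $C_D$ is of order $\lambda^{11}$, against $\lambda^{22}$ in MFV.

\paragraph{The GIM factor cannot be removed.}
The $c_2$ term has the mass and angle dependence of the original GIM amplitude. One may ask whether another orientation of the tetrahedron would eliminate it. It would not.

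Let $G$ be any flavor group with tetrahedral $\Gamma$, in any orientation, and neglect the mixing with the third generation. The operator (\ref{OT}) is allowed with $N=N_u+N_c=(y_c^2-y_u^2)\,n$. For $0<\theta\leq15^\circ$ it satisfies
\be
\max\left(|C_K|,|C_D|\right)>(y_c^2-y_u^2)\sin^2\theta\cos^2\theta .
\label{floor}
\ee

To prove this, let $S_{ij}=T_{ijk}n^k$. In the frame of the twofold axes, $S$ has zero diagonal and off-diagonal entries $n_1,n_2,n_3$. Hence
\be
{\rm tr}\,S=0,\qquad{\rm tr}\,S^2=2,\qquad\det S=\tfrac13\,n\cdot Sn .
\label{Sid}
\ee
Set $x=\sin2\theta\leq1/2$ and $z=\cos2\theta$. Rotate to the frame where $n=(0,0,1)$ and $n'=(x,0,z)$, and write
\be
S=\begin{pmatrix}(A_1-h)/2&A_2/2&B_1\\ A_2/2&-(A_1+h)/2&B_2\\ B_1&B_2&h\end{pmatrix}.
\ee
With $A=A_1+iA_2$ and $B=B_1+iB_2$, the determinant is
\be
\det S=\tfrac14h(h^2-|A|^2)+\tfrac12h|B|^2+\tfrac12{\rm Re}(AB^{*2}),
\ee
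and eqs.~(\ref{Sid}) become
\be
3h^2+4|B|^2+|A|^2=4,\qquad h\left(|B|^2-2|A|^2\right)=-3\,{\rm Re}(AB^{*2}).
\label{two}
\ee
Up to phases and conjugation, $w=(1,i,0)$ and $w'=(z,i,-x)$. In units of $y_c^2-y_u^2$, we then have $|C_D|=|A|$ and $|C_K|=|A'|$, where
\be
A'=\tfrac12(1+z^2)A_1+izA_2+xW,\qquad W=\tfrac32hx-2(zB_1+iB_2).
\ee

Suppose that $|A|$ and $|A'|$ are both at most $x^2/4$. Then $|W|\leq x/2$. Since $|h|\leq2/\sqrt3$ and $z\geq\sqrt3/2$, we get $\sqrt3|B|\leq(\sqrt3+\frac12)x$, so $|B|<0.65$. With $|A|\leq1/16$, the first of eqs.~(\ref{two}) gives $|h|>7/8$. The second then gives $(1-\frac3{14})|B|^2\leq2|A|^2$, whence $|B|\leq1.6|A|\leq x/5$. It follows that $|W|\geq(\frac{21}{16}-\frac25)x>x/2$, a contradiction.

This proves (\ref{floor}). By (\ref{attained}), the orientation chosen for $G_0$ reaches this floor up to a constant factor.

\section{Precursors}

Z.~Berezhiani and G.~Dvali \cite{BD} observed that Abelian symmetries cannot remove the left-handed contact terms from both $K$ and $D$ mixing. The joint constraint from the two systems was made quantitative by K.~Blum, Y.~Grossman, Y.~Nir and G.~Perez \cite{BGNP}.

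The closest earlier construction is that of Z.~Kakushadze \cite{Kaku}. Going through the finite subgroups of $SU(2)$, he singled out the tetrahedral one, whose unbroken four-fermion invariants are those of $SU(2)$. This is our rule (c). He noted that it does not by itself control the operators induced by symmetry breaking. His brane-world model has two tetrahedral factors and an Abelian one, and is viable for a scale of 10--100 TeV. The group $T'$ was also used for fermion mass textures by P.~Frampton and T.~Kephart \cite{FK}, and by A.~Aranda, C.~Carone and R.~Lebed \cite{ACL}.

R.~Zwicky and T.~Fischbacher \cite{ZF} proposed applying the MFV rule to finite groups. They considered irreducible triplets, and proved that new $\Delta F=2$ invariants always arise. To reach the TeV scale they assumed either a small parameter multiplying the Yukawa insertions, or that $\Delta F=2$ amplitudes factorize into two $\Delta F=1$ steps. Neither assumption is made here, because the top coupling does not break $G_0$.

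The minimality result of ref.~\cite{MFP} concerns connected groups. Eqs.~(\ref{chiral})--(\ref{CD}) show that, once connectedness is dropped, the number of generators needed falls from four to zero. To our knowledge, the minimal order (\ref{order}), these all-order estimates and the floor (\ref{floor}) are new.

\section{FCNC and the scale of new physics}

Table~\ref{tab} lists the largest terms that $G_0$ allows beyond those of MFV. We convert them into scales with the limits of ref.~\cite{Isidori}, which are those used in \cite{Maiani}. The same limits hold for the LL and RR operators, since QCD conserves parity.

\begin{table}[htb]
\caption{\small $\Delta F=2$ operators. $\Lambda_0$ is the limit on $\Lambda$ for $|C|=1$ \cite{Isidori}. The stronger, CP-violating limit is used except in the first row. The last column is $\Lambda_0\lambda^{l/2}$ for a term of order $\lambda^l$, and is an order-of-magnitude estimate.}
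\label{tab}
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
Operator & $\Lambda_0$ (TeV) & New term & From eq. & $\Lambda$ (TeV)\\
\hline
$K$, LL, real part & $9.8\times10^2$ & $\lambda^{10}$ & (\ref{CK}) & 0.6\\
$K$, LL, imaginary part & $1.6\times10^4$ & $\lambda^{11}$ & (\ref{CK}) & 4\\
$K$, RR & $1.6\times10^4$ & $\lambda^{12}$ & (\ref{chiral}) & 2\\
$K$, LR & $3.2\times10^5$ & $\lambda^{17}$ & (\ref{general}) & 1\\
\hline
$D$, LL and RR & $2.9\times10^3$ & $\lambda^{11}$ & (\ref{CD}), (\ref{chiral}) & 0.8\\
$D$, LR & $1.5\times10^4$ & $\lambda^{16}$ & (\ref{general}) & 0.1\\
\hline
$B_d$, LL and RR & $9.3\times10^2$ & $\lambda^{8}$ & (\ref{general}), (\ref{chiral}) & 2\\
$B_d$, LR & $3.6\times10^3$ & $\lambda^{15}$ & (\ref{general}) & 0.05\\
$B_s$, LL and RR & $2.5\times10^2$ & $\lambda^{8}$ & (\ref{general}), (\ref{chiral}) & 0.6\\
$B_s$, LR & $8.3\times10^2$ & $\lambda^{13}$ & (\ref{general}) & 0.05\\
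\hline
\end{tabular}
\end{center}
\end{table}

With the same inputs, the MFV terms $(V_{ti}^*V_{tj})^2$ give scales between 5 and 10 TeV. Every entry in the last column is smaller. At this level of accuracy, passing from $U(3)^3$ to $G_0$ does not raise the scale required by meson mixing. Newer data change $\Lambda_0$, most notably for charm, but leave the powers of $\lambda$ unchanged.

As in MFV, flavor-blind CP phases must be controlled separately because of electric dipole moments. We treat $G_0$ as a selection rule, and do not address its anomalies or cosmology.

\section{The orientation of the group}

For a finite group, the position of the Yukawa couplings relative to the group is physical. Sect.~2 shows that property (II) forces the group to contain phase rotations of the right-handed mass eigenstates. We have assumed in addition that $\ket c$ lies on a threefold axis. This second condition follows from a simple minimum principle, and both can be relaxed with a larger finite group.

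\paragraph{The threefold axis from a potential.}
The idea that Yukawa couplings minimize an invariant potential is discussed in \cite{Maiani,AGIM}, following the methods of \cite{MR}. Let $\phi=\phi_c$ be a field. The group acts on it by the matrices of $T'$ and by powers of $\omega$.

In an invariant monomial, the numbers of $\phi$ and $\phi^*$ differ by a multiple of six. By (\ref{mult}), the most general potential of degree at most six is
\be
{\cal V}=f(\phi^\dagger\phi)+\mu_1N_1N_2N_3+{\rm Re}\,(\mu_2\tau),\qquad\tau=\phi_1\phi_2(\phi_1^4-\phi_2^4).
\ee
Here $N=\phi^\dagger\sigma\phi$, components refer to the twofold axes, and $\tau$ is Klein's sextic invariant \cite{Klein}. For $\phi^\dagger\phi=1$ one has $4|\phi_1\phi_2|^2=1-N_3^2$ and $|\phi_1^2\mp\phi_2^2|^2=1-N_{1,2}^2$, so that
\be
|\tau|^2=\tfrac14(1-N_1^2)(1-N_2^2)(1-N_3^2).
\ee

The signs of the $N_i$ and the overall phase of $\phi$ can be chosen independently, so as to make both anisotropic terms non-positive. By the inequality of arithmetic and geometric means, $|N_1N_2N_3|$ and $|\tau|$ are both largest exactly when $N_1^2=N_2^2=N_3^2$. Hence, \emph{unless $\mu_1=\mu_2=0$, every non-zero global minimum lies on a threefold axis}.

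One sign of $\mu_1$ selects the end of the axis assumed in (\ref{R}). With the other sign, only the one-doublet estimate changes, and the remainder in (\ref{CK}) becomes $O(\lambda^{10})$, the order of the MFV term. This argument concerns $\phi_c$ alone. We have not constructed a potential for all the masses and mixings.

\paragraph{Freeing the right-handed $d$--$s$ rotation.}
Replace the two $Z_3$ factors of $d_R$ and $s_R$ by a second $T'\subset SU(2)$, times a common $Z_3$, acting on this pair in any orientation. The numbers of upper and lower indices of the new doublet must differ by a multiple of six. By (\ref{mult}), all terms with fewer than six such indices are $U(2)$ invariant. They are therefore invariant under $G_0$, and obey our estimates.

For an operator with $l$ fields from this doublet, the other terms are $O(y_s^{6-l})$. The worst case is the RR kaon operator, at order $\lambda^{10}$, again the order of the MFV term.

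\paragraph{Finite versions of the continuous schemes.}
For the binary icosahedral group, the first invariant of non-zero spin has $j=6$ \cite{Klein}. Its invariants with fewer than twelve doublet indices are thus those of $SU(2)$.

Consider any scheme built from $SU(2)$ and $U(1)$ factors, in which each fermion and each spurion has at most one doublet index per factor. Replace every $SU(2)$ by the binary icosahedral group. Replace every $U(1)$ by $Z_N$ with $N>X_{\cal O}+7X_S$, where $X_{\cal O}$ and $X_S$ are the largest absolute integer charges of an operator and of a spurion.

A term with at most seven spurions has at most eleven indices per factor, and total charges smaller than $N$ in modulus. It is invariant under the finite group exactly when it is invariant under the continuous one. If the spurions have size at most $\varepsilon$, the two schemes therefore agree up to $O(\varepsilon^8)$, for every orientation.

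For $\varepsilon\simeq|V_{cb}|$ this is about $10^{-11}$, below the strongest limit of ref.~\cite{Isidori} at $\Lambda=1$ TeV. In particular, $U(2)^5$ and the scheme of ref.~\cite{MFP}, including its account of the mass hierarchies, have finite versions.

\section{Conclusions}

An extended GIM mechanism does not require a continuous flavor symmetry. The GIM cancellation calls for at least tetrahedral symmetry on the light left-handed quarks. Chiral protection calls for at least a $Z_3$ on each right-handed quark other than the top. These conditions give 5832 elements, and the group $T'\times Z_3^5$ shows that no more are needed.

The minimum refers to the exact properties (I) and (II). We have not excluded smaller groups that violate (II) by amounts too small to be seen at present.

The minimal group can in principle be told apart from MFV. It allows a CP-violating $D^0$--$\bar D^0$ amplitude of order $\lambda^{11}/\Lambda^2$, eleven powers of $\lambda$ above the MFV value. Precision measurements of charm mixing are the natural place to look for it.

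\end{document}
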